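\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\Sd}{\mathbb S^d}
\newcommand{\eps}{\varepsilon}
\newcommand{\us}{\underline s}
\newcommand{\os}{\overline s}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}

\title{Efficiency bounds for volatility functionals\\ of general It\^o semimartingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
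\maketitle

\begin{abstract}
We consider the estimation of $\int_0^1g(c_s)\,ds$, where $c$ is the spot covariance of an It\^o semimartingale observed at the times $i/n$. The asymptotic variance of realized covariance, and for nonlinear $g$ that of the estimators of Jacod and Rosenbaum, is the usual benchmark for this problem. It has been shown to be a lower bound under structural assumptions, such as the absence of leverage. We prove that it is a lower bound, in the sense of the convolution and local asymptotic minimax theorems, at every It\^o semimartingale whose spot covariance stays in a compact subset of the domain of $g$. The dimension, the leverage and the jumps are arbitrary. The volatility need not have any regularity in time, Markov structure or noise of its own. The proof rests on an explicit adapted transformation that changes the quadratic variation and leaves all observations fixed. Transition densities and Malliavin calculus are replaced by Girsanov's theorem and a computation of covariations. We also show that the stronger bound, for all estimators under one fixed law, is false in this generality, even without leverage and with nondegenerate volatility of volatility.
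\end{abstract}

\section{Introduction}

Many quantities of interest in high-frequency statistics have the form
\begin{equation}\label{eq:theta}
\theta(c)=\int_0^1g(c_s)\,ds ,
\end{equation}
where $c$ is the spot covariance of a $d$-dimensional It\^o semimartingale $X$ observed at the times $i/n$, $0\le i\le n$. Integrated variance, quarticity, correlations and regression coefficients are examples; see \cite{AJ}. For linear $g$ and continuous $X$ one uses realized covariance, whose limit theory goes back to \cite{JP,BNS}. For nonlinear $g=(g_1,\dots,g_q)$, Jacod and Rosenbaum \cite{JR} constructed estimators that converge at rate $\sqrt n$, following the block estimators of \cite{MZ}. In both cases the limit is mixed normal with conditional covariance
\begin{equation}\label{eq:V}
V_{jl}=2\int_0^1\tr\bigl(\nabla g_j(c_s)\,c_s\,\nabla g_l(c_s)\,c_s\bigr)\,ds .
\end{equation}
These central limit theorems allow an arbitrary dependence between the volatility and the noise driving $X$.

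The known lower bounds are much less general. For smooth parametric diffusions, local asymptotic mixed normality was established in \cite{Doh,GJ}, and by Malliavin calculus in \cite{Gob}. Cl\'ement, Delattre and Gloter \cite{CDG} proved a convolution theorem for volatility functionals when the diffusion coefficient is a smooth function of $X$ and of a factor independent of the driving Brownian motion. The law of the factor acts there as a prior, and the bound applies to all estimators. Renault, Sarisoy and Werker \cite{RSW} obtained the bound for regular estimators in a model where the returns are Gaussian conditionally on the volatility. Whether \eqref{eq:V} is a lower bound for general It\^o semimartingales has, to our knowledge, remained open; see the discussions of efficiency in \cite{JR,AJ}. The obstacle is that the likelihood of the observations is not available. Already for a continuous martingale with bounded, nondegenerate volatility, we have no smooth transition density to differentiate.

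In this paper we answer the question. Our main result, Theorem~\ref{th:main}, gives a convolution theorem and a local asymptotic minimax theorem with the bound \eqref{eq:V}. Its only hypothesis on $X$ is that the path of $c$ stays in a compact subset of the open set on which $g$ is continuously differentiable. The least favorable alternatives have the same jumps as $X$, and their spot covariance is uniformly within $O(n^{-1/2})$ of $c$. If $c$ is nondegenerate they also have the same drift, so that martingales are perturbed into martingales. In dimension one the volatility can be perturbed by a smooth factor, up to a time change of size $n^{-3/2}$ (Proposition~\ref{pr:smooth}). One may ask for more, namely for a bound on all estimators under a single law, as in \cite{CDG}. Proposition~\ref{pr:super} shows that no such bound holds in general.

The idea can be seen when $X$ is a continuous local martingale on the line. For $a\in\R$ put
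\begin{equation}\label{eq:idea}
X^n_s=X_s+2a\sqrt n\,\Bigl(\frac in-s\Bigr)\bigl(X_s-X_{(i-1)/n}\bigr),
\qquad \frac{i-1}n\le s\le\frac in .
\end{equation}
The processes $X^n$ and $X$ agree at every observation time. The quadratic variation of $X^n$ is that of $X$ multiplied by $1+2a/\sqrt n+o(n^{-1/2})$. The price is a drift $-2a\sqrt n\,(X_s-X_{(i-1)/n})$, which is of order one and can be removed by Girsanov's theorem. We obtain a second martingale model, with the same observations as the first and a different target, together with an explicit likelihood ratio. Its Fisher information turns out to be $2a^2$, exactly as in the Gaussian scale model. Thus nothing is lost by working with likelihood ratios on the underlying probability space instead of those of the observations.

Forcing two stochastic integrals to agree at a terminal time by an adapted drift is a device of Eldan, Mikulincer and Zhai \cite{EMZ}, who used it to bound relative entropies. Contiguous changes of measure were used for high-frequency data in \cite{MZ}, to reduce the analysis of estimators to locally constant volatility. Our passage from likelihood expansions to lower bounds follows the classical arguments of \cite{Haj,Jeg}. What is new here is the construction of the alternatives, and the fact that it gives the sharp constant at every law.

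Section~\ref{s:prel} contains the hypotheses and definitions. The perturbation is constructed in Section~\ref{s:con}, and its likelihood ratio is expanded in Section~\ref{s:lamn}. The efficiency bound is proved in Section~\ref{s:main} and applied in Section~\ref{s:app}. Two more technical proofs are given in the Appendix.

\section{Preliminaries}\label{s:prel}

\subsection*{Notation}

We work on a filtered space $(\Omega,\F,(\F_s)_{s\in[0,1]},\PP)$ satisfying the usual conditions, with $\F=\F_1$. The space of symmetric $d\times d$ matrices is $\Sd$, the transpose is denoted by $*$, and the Moore--Penrose inverse of a matrix $\Gamma$ by $\Gamma^+$. We use the Euclidean norm for vectors and the operator norm for matrices. For a real function $g_j$ on $\Sd$, the gradient $\nabla g_j(c)$ is the symmetric matrix for which $dg_j(c)[B]=\tr(\nabla g_j(c)B)$.

Throughout, $\eps=n^{-1/2}$ and $t_i=i/n$. For $s\in(t_{i-1},t_i]$ we write $\us=t_{i-1}$ and $\os=t_i$. Convergence in probability, and the symbols $o_\PP$ and $O_\PP$, refer to $\PP$. The constant $C$ may change from one occurrence to the next.

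\subsection*{The model}

We make two assumptions.
\begin{itemize}
\item[(H0)] $X$ is an $\R^d$-valued It\^o semimartingale. That is, for a fixed truncation function its characteristics are $b_s\,ds$, $c_s\,ds$ and $F_s(dx)\,ds$, with $b,c,F$ predictable.
\item[(H1)] The function $g:U\to\R^q$ is continuously differentiable on an open set $U\subset\Sd$. Almost surely, $\{c_s:s\in[0,1]\}$ is contained in a compact subset of $U$, which may depend on $\omega$.
\end{itemize}
For linear $g$ we can take $U=\Sd$, and (H1) only says that the paths of $c$ are bounded. Some statements can be sharpened under an additional condition.
\begin{itemize}
\item[(ND)] The elements of $U$ are positive definite.
\end{itemize}
We regard $c$ as a random element of $L^1=L^1([0,1],\Sd)$. For a path $c'\in L^1$, we define $\theta(c')$ by \eqref{eq:theta} if $c'$ takes almost all its values in a compact subset of $U$, and set $\theta(c')=0$ otherwise.

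Let $M$ be the continuous local martingale part of $X$, so that $d\langle M,M\rangle_s=c_s\,ds$, and let
\[
N^n_s=\sqrt n\,(M_s-M_{\us}).
\]
A \emph{direction} is a process $h_s=H(s,c_s)$ with $H:[0,1]\times U\to\Sd$ continuous. Its paths are bounded. For directions $h,h'$ we set
\begin{equation}\label{eq:score}
\Lambda_n(h)=2\int_0^1(h_sN^n_s)\cdot dM_s,\qquad
\I(h,h')=2\int_0^1\tr(h_sc_sh'_sc_s)\,ds .
\end{equation}
The random bilinear form $\I$ is symmetric and nonnegative, and is a measurable function of $c$. In this notation $V_{jl}=\I(\nabla g_j(c),\nabla g_l(c))$.

\subsection*{Local alternatives and regular estimators}

\begin{definition}\label{def:alt}
A \emph{local alternative in direction $h$} is a sequence $(\Q_n,X^n)$ with the following properties. The probability $\Q_n$ is equivalent to $\PP$. Under $\Q_n$, the process $X^n$ is an It\^o semimartingale for some filtration, with spot covariance $c^n$. Moreover:
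\begin{itemize}
\item[(A1)] $\PP(X^n_{t_i}=X_{t_i}\text{ for all }0\le i\le n)\to1$;
\item[(A2)] $\log(d\Q_n/d\PP)=\Lambda_n(h)-\frac12\I(h,h)+o_\PP(1)$;
\item[(A3)] in probability, $c^n\to c$ in $L^1$ and $\sqrt n\,(\theta_l(c^n)-\theta_l(c))\to\I(h,\nabla g_l(c))$ for $l\le q$.
\end{itemize}
\end{definition}

Given directions $h_1,\dots,h_p$, a \emph{local submodel} is a choice, for every $a\in\R^p$, of a local alternative $(\Q_n^a,X^{n,a})$ in direction $\sum_ja_jh_j$. For $a=0$ the choice is $(\PP,X)$.

An \emph{estimator} is a sequence of Borel maps $T_n:(\R^d)^{n+1}\to\R^q$. We write $T_n(X)$ for $T_n(X_{t_0},\dots,X_{t_n})$. Its normalized error under the alternative $a$ is
\[
Z_n^a=\sqrt n\,\bigl(T_n(X^{n,a})-\theta(c^{n,a})\bigr).
\]
The estimator is \emph{regular} in the submodel if, for every $a$, the law of $(c^{n,a},Z_n^a)$ under $\Q_n^a$ converges on $L^1\times\R^q$ to a limit that does not depend on $a$. We denote a pair with this limit law by $(c,Z)$. Regularity and risks depend only on the laws of the alternatives. A lower bound in a submodel is therefore a lower bound in every model that contains these laws.

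We shall use two published results. The first is Jacod's stable limit theorem (\cite{Jac}; \cite[Theorem~IX.7.3]{JS}), in the following special case. Let $Y^n$ be continuous $\R^p$-valued local martingales starting from zero. Suppose that for every $t$, in probability, $\langle Y^n,Y^n\rangle_t\to\Gamma_t$, where $\Gamma$ is a continuous process, and $\langle Y^n,Y\rangle_t\to0$ for every bounded martingale $Y$. Then $Y_1^n$ converges stably to a variable whose law given $\F$ is $\mathcal N(0,\Gamma_1)$. The second is Anderson's inequality \cite{And}: if $\xi$ is a centered Gaussian vector and $\ell$ is nonnegative and nondecreasing, then $\E\,\ell(|y+\xi|)\ge\E\,\ell(|\xi|)$ for every $y$.

\section{A perturbation that preserves the observations}\label{s:con}

In this section we extend \eqref{eq:idea} to the general case and compute the characteristics of the perturbed process. Assume (H0) and (H1), fix a direction $h$, and put $A_s=c_sh_s$.

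Let $w_n:[0,1]\to[0,1]$ be Borel functions with $\int_0^1(1-w_n)\,ds\to0$, and set
\[
\varphi_n(s)=2n(\os-s)\,w_n(s).
\]
The function $2n(\os-s)$ is periodic with mean one. Hence
\begin{equation}\label{eq:weak}
0\le\varphi_n\le2\qquad\text{and}\qquad\varphi_n\to1\ \text{ weakly in }L^2[0,1].
\end{equation}
Unless otherwise stated we take $w_n(s)=\min\{1,n(s-\us)\log n\}$. Then $\varphi_n$ is Lipschitz and vanishes at the observation times.

Define
\[
K_s=\sqrt n\int_{\us}^sw_n(r)A_r\,dM_r,\qquad
D_s=2(\os-s)K_s,\qquad
G_s=\Id+\eps\varphi_n(s)A_s .
\]
The process $D$ is continuous and vanishes at every $t_i$. Integration by parts on each observation interval gives
\begin{equation}\label{eq:D}
D_s=\int_0^s(G_r-\Id)\,dM_r-2\int_0^sK_r\,dr .
\end{equation}
We remove the finite variation term by a change of measure. This can be done exactly under (ND), and approximately in general. Put
\[
\gamma^0_s=2h_sN^n_s,\qquad
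\widetilde\gamma_s=
\begin{cases}
2c_s^{-1}G_s^{-1}K_s\,\mathbf 1_{\{|A_s|\le\sqrt n/4\}}&\text{under (ND)},\\
\gamma^0_s&\text{otherwise}.
\end{cases}
\]
The first expression makes sense because $|G_s-\Id|\le1/2$ when $|A_s|\le\sqrt n/4$. Let
\[
\tau_n=\inf\Bigl\{s:\int_0^s\widetilde\gamma_r\cdot c_r\widetilde\gamma_r\,dr\ge n\Bigr\}\wedge1,
\qquad\gamma=\widetilde\gamma\,\mathbf 1_{[0,\tau_n]} .
\]
By Novikov's criterion, the formula
\begin{equation}\label{eq:Q}
\frac{d\Q_n}{d\PP}=\exp\Bigl(\int_0^1\gamma_s\cdot dM_s-\frac12\int_0^1\gamma_s\cdot c_s\gamma_s\,ds\Bigr)
\end{equation}
defines a probability equivalent to $\PP$. Finally, let
\begin{equation}\label{eq:Xn}
X^n_s=X_s+\int_0^s(G_r-\Id)\,dM_r-\int_0^s\rho_r\,dr,
\qquad
\rho=\begin{cases}Gc\gamma&\text{under (ND)},\\2K&\text{otherwise}.\end{cases}
\end{equation}

\begin{prop}\label{pr:char}
Under $\Q_n$, the process $X^n$ is an It\^o semimartingale with the same jumps as $X$. Its characteristics have the densities
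\[
b+\beta^n,\qquad c^n=GcG^*,\qquad F,
\]
where $\beta^n=Gc\gamma-\rho$. In particular $\beta^n=0$ under \textup{(ND)}. On the event
\[
\Omega_n=\Bigl\{\tau_n=1,\ \sup_s|A_s|\le\sqrt n/4\Bigr\}
\]
we have $X^n_{t_i}=X_{t_i}$ for all $i$.
\end{prop}

\begin{proof}
The density process of $\Q_n$ is continuous. By Girsanov's theorem \cite[Theorem~III.3.24]{JS}, the characteristics of $X$ under $\Q_n$ have the densities $(b+c\gamma,c,F)$, and its continuous martingale part is $M'=M-\int c\gamma\,ds$. The difference
\[
X^n-X=\int(G-\Id)\,dM'+\int\bigl((G-\Id)c\gamma-\rho\bigr)\,ds
\]
is continuous. So $X^n$ has the jumps of $X$, continuous martingale part $\int G\,dM'$, and drift $b+Gc\gamma-\rho$. On $\Omega_n$ we have $\rho=2K$ in both cases. Hence $X^n=X+D$ on $\Omega_n$ by \eqref{eq:D}.
\end{proof}

\section{Local asymptotic mixed normality}\label{s:lamn}

We now show that the construction yields a local alternative. All the required limits follow from one lemma, which is proved in Appendix~\ref{a:lemma}.

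\begin{lemma}\label{le:lim}
Assume \textup{(H0)} and \textup{(H1)}. Let $A,B$ be predictable $d\times d$ matrix processes with bounded paths. Let $k$ be a predictable $\R^d$-valued process with $\int_0^1|k_s|^2ds<\infty$ a.s. Then $\int_0^1|N^n_s|^4ds=O_\PP(1)$, and for each $t\in[0,1]$, in probability,
\begin{gather}
\int_0^1\Bigl|\sqrt n\int_{\us}^sw_n(r)A_r\,dM_r-A_sN^n_s\Bigr|^2ds\to0,\label{eq:L1}\\
2\int_0^tN^n_s\cdot B_sN^n_s\,ds\to\int_0^t\tr(B_sc_s)\,ds,\label{eq:L2}\\
\int_0^tk_s\cdot N^n_s\,ds\to0.\label{eq:L3}
\end{gather}
\end{lemma}

\subsection{The general case}

\begin{prop}\label{pr:clt}
Assume \textup{(H0)} and \textup{(H1)}. For directions $h_1,\dots,h_p$, the vector $(\Lambda_n(h_j))_{j\le p}$ converges stably to a variable $\Lambda$ whose law given $\F$ is $\mathcal N(0,\Gamma)$, where $\Gamma_{jl}=\I(h_j,h_l)$.
\end{prop}

\begin{proof}
Put $Y^{n,j}_t=2\int_0^t(h_jN^n)\cdot dM$. By \eqref{eq:L2},
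\[
\langle Y^{n,j},Y^{n,l}\rangle_t=4\int_0^tN^n\cdot h_jch_lN^n\,ds\to2\int_0^t\tr(h_jch_lc)\,ds .
\]
Let $Y$ be a bounded martingale. By the Kunita--Watanabe inequality and the boundedness of the paths of $c$, we have $d\langle M,Y\rangle=k\,ds$ with $\int_0^1|k|^2ds<\infty$ a.s. Thus $\langle Y^{n,j},Y\rangle_t=2\int_0^t(h_jk)\cdot N^n\,ds\to0$ by \eqref{eq:L3}. Jacod's theorem applies.
\end{proof}

\begin{theorem}\label{th:lamn}
Assume \textup{(H0)} and \textup{(H1)}. For every direction $h$, the sequence $(\Q_n,X^n)$ defined by \eqref{eq:Q} and \eqref{eq:Xn} is a local alternative in direction $h$. Moreover $\sup_s|c^n_s-c_s|=O(n^{-1/2})$ a.s., and $\int_0^1|\beta^n_s|^2ds\to0$ in probability.
\end{theorem}

\begin{proof}
Write $\|\cdot\|$ for the norm of $L^2([0,1],\R^d)$. Since $c\gamma^0=2AN^n$, Lemma~\ref{le:lim} gives
\begin{equation}\label{eq:close}
\|\gamma^0\|=O_\PP(1),\qquad\|2K-c\gamma^0\|=o_\PP(1).
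\end{equation}
Also $\sup_s|G_s-\Id|=O(\eps)$ a.s. Under (ND) the paths of $c^{-1}$ are bounded, and as soon as $\sup_s|A_s|\le\sqrt n/4$,
\[
\widetilde\gamma-\gamma^0=c^{-1}G^{-1}(2K-c\gamma^0)+c^{-1}(G^{-1}-\Id)c\gamma^0 .
\]
So in both cases $\|\widetilde\gamma-\gamma^0\|=o_\PP(1)$. It follows that $\PP(\Omega_n)\to1$, which proves (A1), and that $\|\gamma-\gamma^0\|=o_\PP(1)$. Together with \eqref{eq:close}, this gives $\|\beta^n\|=o_\PP(1)$.

The terminal bracket of $\int(\gamma-\gamma^0)\cdot dM$ tends to zero in probability. Hence $\int_0^1\gamma\cdot dM=\Lambda_n(h)+o_\PP(1)$. By \eqref{eq:L2} we also have $\int_0^1\gamma\cdot c\gamma\,ds\to\I(h,h)$. This proves (A2).

Finally, almost surely and uniformly in $s$,
\[
c^n_s=c_s+2\eps\varphi_n(s)\,c_sh_sc_s+O(\eps^2).
\]
By (H1), Taylor's formula and \eqref{eq:weak},
\[
\sqrt n\,\bigl(\theta_l(c^n)-\theta_l(c)\bigr)
=2\int_0^1\varphi_n\tr\bigl(\nabla g_l(c)\,chc\bigr)\,ds+o(1)\to\I(h,\nabla g_l(c)).
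\]
This proves (A3).
\end{proof}

\begin{remark}\label{re:class}
The alternatives stay in the usual nonparametric models.

(i) If $X$ is continuous, so is $X^n$. If $X$ is a continuous local martingale and (ND) holds, then $X^n$ is a continuous local martingale under $\Q_n$.

(ii) If $c$ is an It\^o semimartingale and $H$ is of class $C^2$, then $c^n$ is an It\^o semimartingale under $\Q_n$. This follows from It\^o's formula and Girsanov's theorem, since $\varphi_n$ is Lipschitz. In the presence of leverage the change of measure alters the drift of $c$, and we do not claim that this drift is bounded uniformly in $n$.

(iii) If $H$ is locally Lipschitz and the paths of $c$ are $\alpha$-H\"older for some $\alpha<1/2$, then $c^n\to c$ in the $\alpha$-H\"older norm. Indeed, the $\alpha$-H\"older norm of $\eps\varphi_n$ is $O(\eps(n\log n)^\alpha)$.
\end{remark}

\subsection{Smooth perturbations in dimension one}

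The factor $\varphi_n$ makes $c^n-c$ oscillate at the sampling frequency. For $d=1$ this oscillation can be absorbed into a deterministic change of time, in the spirit of the Appell transformation of the heat equation.

\begin{prop}\label{pr:smooth}
Let $d=1$, assume \textup{(H0)}, \textup{(H1)} and \textup{(ND)}, and let $f\in C^1[0,1]$. There is a local alternative in direction $h_s=f(s)/c_s$ whose characteristics, for large $n$, have the densities
\[
\zeta_n'(s)\,b_{\zeta_n(s)},\qquad k_n(\zeta_n(s))\,c_{\zeta_n(s)},\qquad\zeta_n'(s)\,F_{\zeta_n(s)} .
\]
Here $k_n$ and $\zeta_n$ are deterministic Lipschitz functions, $\zeta_n$ is an increasing bijection of $[0,1]$, and uniformly on $[0,1]$,
\[
k_n=1+\frac{2f}{\sqrt n}+O(n^{-1}),\qquad k_n'=O(n^{-1/2}),\qquad
\zeta_n'=1+O(n^{-1/2}),\qquad\zeta_n(s)=s+O(n^{-3/2}).
\]
\end{prop}

\begin{proof}
Apply Theorem~\ref{th:lamn} with $w_n\equiv1$. Then $G=1+\eps\varphi_nf$ is deterministic. Put $p_n=1+2\eps f+\frac43\eps^2f^2$, so that
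\[
G^2-p_n=2\eps(\varphi_n-1)f+\eps^2\bigl(\varphi_n^2-\tfrac43\bigr)f^2 .
\]
Both $\varphi_n-1$ and $\varphi_n^2-\frac43$ have integral zero over each observation interval. The functions $f/p_n$ and $f^2/p_n$ are Lipschitz uniformly in large $n$. Therefore
\[
\int_{t_{i-1}}^{t_i}\frac{G^2}{p_n}\,ds=\frac1n+O(\eps n^{-2}).
\]
Define $k_n$ on $[t_{i-1},t_i]$ by
\[
\frac1{k_n(s)}=\frac1{p_n(s)}+\lambda_i\,n^2(s-t_{i-1})(t_i-s),
\]
where $\lambda_i$ is chosen so that $\int_{t_{i-1}}^{t_i}G^2/k_n\,ds=1/n$. Then $\lambda_i=O(\eps/n)$ uniformly in $i$, which gives the estimates on $k_n$.

The function $\psi_n(s)=\int_0^sG^2/k_n\,dr$ fixes every $t_i$, and
\[
\psi_n'=1+2\eps(\varphi_n-1)f+O(\eps^2).
\]
Its inverse $\zeta_n$ thus satisfies the stated estimates. Consider the process $X^n_{\zeta_n(s)}$ under $\Q_n$, in the filtration $(\F_{\zeta_n(s)})$. Its characteristics are as claimed, because $\zeta_n'=(k_n/G^2)\circ\zeta_n$. Properties (A1) and (A2) are unaffected by the time change.

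The new spot variance $\widehat c^{\,n}=(k_nc)\circ\zeta_n$ converges to $c$ in $L^1$. To see this, approximate the path of $c$ by continuous functions and use the bounds on $\zeta_n'$. Finally, $\theta(\widehat c^{\,n})=\int_0^1g(k_nc)\psi_n'\,dr$ for large $n$, so
\[
\sqrt n\,\bigl(\theta(\widehat c^{\,n})-\theta(c)\bigr)
=2\int_0^1fc\,g'(c)\,dr+2\int_0^1(\varphi_n-1)f\,g(c)\,dr+o(1).
\]
The second integral tends to zero by \eqref{eq:weak}. The components of the first term are $\I(h,g_l'(c))$. This proves (A3).
\end{proof}

\section{The efficiency bound}\label{s:main}

We can now state the main result. We call a continuous nondecreasing function $\ell:[0,\infty)\to[0,\infty)$ a \emph{loss function}. We denote by $\xi$ a standard Gaussian vector in $\R^q$, independent of everything else.

\begin{theorem}\label{th:main}
Assume \textup{(H0)} and \textup{(H1)}. Consider the local submodel given by Theorem~\ref{th:lamn} for the directions $h_j=\nabla g_j(c)$, $j\le q$. Let $V$ be given by \eqref{eq:V}, and let $T_n$ be an estimator.
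\begin{enumerate}
\item[(i)] If $T_n$ is regular, with limit $(c,Z)$, then the conditional law of $Z$ given $c$ is the convolution of $\mathcal N(0,V)$ with a probability measure, which may depend on $c$.
\item[(ii)] Whether or not $T_n$ is regular, for every loss function $\ell$,
\[
\lim_{r\to\infty}\ \liminf_{n\to\infty}\ \sup_{|a|\le r}\ \E_{\Q_n^a}\,\ell(|Z_n^a|)\ \ge\ \E\,\ell(|V^{1/2}\xi|).
\]
\item[(iii)] $T_n$ is regular with conditional limit law $\mathcal N(0,V)$ if and only if
\begin{equation}\label{eq:linear}
\sqrt n\,\bigl(T_n(X)-\theta(c)\bigr)=\bigl(\Lambda_n(\nabla g_j(c))\bigr)_{j\le q}+o_\PP(1).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}\label{re:general}
We shall prove (i) and (ii) for an arbitrary local submodel, with directions $h_1,\dots,h_p$ and with $V$ replaced by
\[
V_h=\kappa^*\Gamma^+\kappa,\qquad\Gamma_{jl}=\I(h_j,h_l),\qquad\kappa_{jl}=\I(h_j,\nabla g_l(c)).
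\]
For the directions of the theorem we have $\Gamma=\kappa=V$, and hence $V_h=V$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th:main}]
By (A1), an estimator takes the same value under the alternative as under the original model, while by (A3) its target has moved. It therefore suffices to follow the error of $T_n(X)$ under the change of measure.

Write $Z_n=Z_n^0$, $\Lambda_n=(\Lambda_n(h_j))_{j\le p}$ and $L_n^a=d\Q_n^a/d\PP$. By (A1)--(A3),
\begin{equation}\label{eq:shift}
Z_n^a=Z_n-\kappa^*a+o_\PP(1),\qquad
L_n^a=\exp\bigl(a\cdot\Lambda_n-\tfrac12a\cdot\Gamma a+o_\PP(1)\bigr).
\end{equation}
By Proposition~\ref{pr:clt}, $L_n^a$ converges in law to a variable with mean one. Since $\E L_n^a=1$, the sequence $(L_n^a)_n$ is uniformly integrable.

If $\Gamma a=0$, then $\kappa^*a=0$ by the Cauchy--Schwarz inequality for $\I$. So the columns of $\kappa$ lie in the range of $\Gamma$, and $J=\Gamma^+\kappa$ satisfies $\Gamma J=\kappa$.

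\medskip
(i) Regularity at $a=0$ makes $Z_n$ tight. Along a subsequence, $(c,\Gamma,\kappa,Z_n,\Lambda_n)$ converges in law under $\PP$ to $(c,\Gamma,\kappa,Z,\Lambda)$. In the limit, $\Gamma$ and $\kappa$ are the same functions of $c$ as before, and $\Lambda$ has the law $\mathcal N(0,\Gamma)$ given $c$.

Let $\Phi$ be bounded and continuous on $L^1$, and let $u\in\R^q$. We compute the limit of $\E[L_n^a\,\Phi(c^{n,a})e^{iu\cdot Z_n^a}]$ in two ways, by regularity and by \eqref{eq:shift}. This gives
\[
\E\bigl[\Phi(c)e^{iu\cdot Z}\bigr]
=\E\bigl[\Phi(c)\,e^{iu\cdot(Z-\kappa^*a)}\,e^{a\cdot\Lambda-a\cdot\Gamma a/2}\bigr].
\]
Fix a regular conditional law of $(Z,\Lambda)$ given $c$, and put $\phi(u)=\E[e^{iu\cdot Z}\mid c]$. Almost surely,
\[
\E\bigl[e^{iu\cdot Z+a\cdot\Lambda}\mid c\bigr]=\phi(u)\exp\bigl(ia\cdot\kappa u+\tfrac12a\cdot\Gamma a\bigr)
\]
for all rational $u$ and $a$, and then for all real $u$ and $a$ by continuity. Both sides are entire functions of $a$, because $\Lambda$ is conditionally Gaussian. Taking $a=i(v-Ju)$ with $v\in\R^p$, we obtain
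\begin{equation}\label{eq:factor}
\E\bigl[e^{iu\cdot(Z-J^*\Lambda)+iv\cdot\Lambda}\mid c\bigr]
=\phi(u)\,e^{u\cdot V_hu/2}\;e^{-v\cdot\Gamma v/2}.
\end{equation}
Thus $Z-J^*\Lambda$ and $\Lambda$ are independent given $c$. Since $J^*\Lambda$ has conditional law $\mathcal N(0,V_h)$, this proves (i).

\medskip
(ii) By truncation and monotone convergence we may assume that $\ell$ is bounded, say $\ell\le1$. Fix $r$. Choose a subsequence that realizes the lower limit and along which $(c,\Gamma,\kappa,Z_n,\Lambda_n)$ converges in law, where $Z_n$ is viewed in the one-point compactification of $\R^q$. By \eqref{eq:shift} and uniform integrability, the risk at each $a$ converges along this subsequence to
\[
R(a)=\E\bigl[\ell(|Z-\kappa^*a|)\,e^{a\cdot\Lambda-a\cdot\Gamma a/2}\bigr]\le1,
\]
with the convention $\ell(\infty)=\sup\ell$. Let $\pi=\mathcal N(0,\lambda\,\Id)$ on $\R^p$, where $\lambda>0$. The lower limit is at least
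\[
\sup_{|a|\le r}R(a)\ \ge\ \int R\,d\pi-\pi(|a|>r).
\]
The measure $e^{a\cdot\Lambda-a\cdot\Gamma a/2}\pi(da)$ is a multiple of a Gaussian law with covariance $(\Gamma+\lambda^{-1}\Id)^{-1}$. Its total mass $\mu$ satisfies $\E[\mu\mid c]=1$. Fubini's theorem and Anderson's inequality therefore give
\[
\int R\,d\pi\ \ge\ \E\bigl[\mu\,\ell(|V_\lambda^{1/2}\xi|)\bigr]=\E\,\ell(|V_\lambda^{1/2}\xi|),
\qquad V_\lambda=\kappa^*(\Gamma+\lambda^{-1}\Id)^{-1}\kappa .
\]
The right-hand side does not depend on the subsequence. Let $r\to\infty$ and then $\lambda\to\infty$. Since the columns of $\kappa$ lie in the range of $\Gamma$, we have $V_\lambda\to V_h$, and (ii) follows.

\medskip
(iii) Here $\Gamma=\kappa=V$. So $J$ is the orthogonal projection onto the range of $V$, and $J^*\Lambda=\Lambda$ a.s. Suppose that $T_n$ is regular and $\phi(u)=e^{-u\cdot Vu/2}$. Then \eqref{eq:factor} with $v=0$ shows that $Z=\Lambda$ for every subsequential limit. Hence $Z_n-\Lambda_n\to0$ in probability.

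Conversely, if \eqref{eq:linear} holds, then $Z_n^a=\Lambda_n-Va+o_\PP(1)$. Weighting by $e^{a\cdot\Lambda-a\cdot Va/2}$ leaves the law of $c$ unchanged and turns the conditional law of $\Lambda$ into $\mathcal N(Va,V)$. So the limit law of $(c^{n,a},Z_n^a)$ under $\Q_n^a$ is that of $(c,V^{1/2}\xi)$ for every $a$.
\end{proof}

In dimension one, the smooth alternatives already give the full bound.

\begin{corollary}\label{co:one}
Let $d=1$ and assume \textup{(H0)}, \textup{(H1)} and \textup{(ND)}. Let $(f_j)_{j\ge1}$ be the orthonormal polynomials of $L^2[0,1]$. For each $p$, consider the local submodel given by Proposition~\ref{pr:smooth} for the directions $f_j/c$, $j\le p$. Then Theorem~\ref{th:main}\textup{(i)} holds for estimators that are regular in all these submodels. Theorem~\ref{th:main}\textup{(ii)} holds with an additional supremum over $p$ on the left-hand side.
\end{corollary}

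\begin{proof}
We have $\Gamma=2\,\Id$, and the matrix of Remark~\ref{re:general} is
\[
V^{(p)}=2\sum_{j\le p}\Bigl(\int_0^1f_jc\,g'(c)\,ds\Bigr)\Bigl(\int_0^1f_jc\,g'(c)\,ds\Bigr)^{\!*}.
\]
By Parseval's identity, $V^{(p)}\to V$. The minimax statement follows from Fatou's lemma. For a regular estimator, almost surely, $\phi(u)e^{u\cdot V^{(p)}u/2}$ is a characteristic function for every $p$. By L\'evy's continuity theorem, so is its continuous limit $\phi(u)e^{u\cdot Vu/2}$.
\end{proof}

\section{Application to realized covariance and related estimators}\label{s:app}

We first check that the bound is attained. Write $\Delta_iX=X_{t_i}-X_{t_{i-1}}$.

\begin{corollary}\label{co:rv}
Let $X$ be a continuous It\^o semimartingale such that $\sup_s|c_s|<\infty$ and $\int_0^1|b_s|^2ds<\infty$ a.s. Then the realized covariance $\sum_i\Delta_iX(\Delta_iX)^*$ is a regular estimator of $\int_0^1c_s\,ds$ in the submodel of Theorem~\ref{th:main}, and it attains the bound of the convolution theorem.
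\end{corollary}

\begin{proof}
We verify \eqref{eq:linear} for $g(c)=\tr(hc)$ with constant $h\in\Sd$. Put $e_s=\sqrt n\int_{\us}^sb_r\,dr$. By the Cauchy--Schwarz inequality, $\int_0^1|e_s|^2ds\le n^{-1}\int_0^1|b_s|^2ds$. It\^o's formula gives
\[
\sqrt n\Bigl(\sum_i\Delta_iX\cdot h\Delta_iX-\int_0^1\tr(hc)\,ds\Bigr)
=2\int_0^1h(N^n_s+e_s)\cdot(dM_s+b_s\,ds).
\]
The two terms containing $e$ tend to zero in probability. So does $\int_0^1hN^n\cdot b\,ds$, by \eqref{eq:L3}. What remains is $\Lambda_n(h)$.
\end{proof}

\begin{remark}
For nonlinear $g$, say with $q=1$, suppose that an estimator satisfies
\[
\sqrt n\,\bigl(T_n(X)-\theta(c)\bigr)
=\sqrt n\sum_i\tr\Bigl(v_i\Bigl(\Delta_iM(\Delta_iM)^*-\int_{t_{i-1}}^{t_i}c_s\,ds\Bigr)\Bigr)+o_\PP(1).
\]
Here the weights $v_i\in\Sd$ are $\F_{t_{i-1}}$-measurable, and the corresponding step process $v^n$ is assumed to satisfy $\int_0^1|v^n_s-\nabla g(c_s)|^4ds\to0$ in probability. By It\^o's formula the main term equals $2\int_0^1(v^nN^n)\cdot dM$. Since $\int_0^1|N^n|^4ds=O_\PP(1)$, it differs from $\Lambda_n(\nabla g(c))$ by $o_\PP(1)$. Such an estimator is therefore regular and efficient. The central limit theorem of \cite{JR} is proved, under the hypotheses of that paper, by a reduction to an expansion of this type.

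For example, the bound is $2\int_0^1c_s^2\,ds$ for integrated variance and $8\int_0^1c_s^4\,ds$ for quarticity. For the integrated regression coefficient $\int_0^1c^{12}_s/c^{11}_s\,ds$ it is $\int_0^1\det(c_s)/(c^{11}_s)^2\,ds$.
\end{remark}

Theorem~\ref{th:main} restricts either the estimator, in (i), or the way its risk is measured, in (ii). In \cite{CDG} the randomness of the volatility makes such restrictions unnecessary. One might expect the same whenever the volatility has a nondegenerate noise of its own. The next result, proved in Appendix~\ref{a:super}, shows that this is false.

\begin{prop}\label{pr:super}
Let $W,W'$ be independent one-dimensional Brownian motions. There is a process $\nu$ with values in $\{1,2\}$, predictable for the filtration of $W'$, with the following property. In the model
\[
X_t=\int_0^t\sqrt{c_s}\,dW_s,\qquad\log c_t=\int_0^t\nu_s\,dW'_s,
\]
there is an estimator $T_n$ such that $\sqrt n\,\bigl(T_n(X)-\int_0^1c_s\,ds\bigr)\to0$ in probability.
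\end{prop}

Theorem~\ref{th:main} applies to this model. So the estimator is not regular, and its local maximal risk is no smaller than the bound.

\section*{Concluding remarks}

The matrix \eqref{eq:V} is a lower bound in the sense of H\'ajek and Le Cam at every It\^o semimartingale satisfying (H1). For linear $g$ and continuous $X$ it is attained under the conditions of Corollary~\ref{co:rv}. For nonlinear $g$, the known constructions that attain it require some regularity of $c$ in time and a restriction on the jumps. Our lower bound needs neither, and we do not claim that it can be attained without them.

Two questions remain. For $d\ge2$ we do not know whether the oscillating factor $\varphi_n$ can be removed as in Proposition~\ref{pr:smooth}, since a scalar time change cannot absorb a matrix perturbation. We also leave open whether the bound of Rei\ss{} \cite{Rei} for noisy observations holds at every It\^o semimartingale.

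\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{le:lim}}\label{a:lemma}

By localization we may assume that $c$, $A$, $B$ and $\int_0^1|k|^2ds$ are bounded by a constant. The Burkholder--Davis--Gundy inequality then gives $\sup_{n,s}\E|N^n_s|^4<\infty$, which proves the first assertion.

For a predictable process $Y$, extended by zero to negative times, set
\[
Y^{[n]}_s=n\int_{\us-1/n}^{\us}Y_r\,dr .
\]
This process is constant on each observation interval, and $Y^{[n]}_s$ is $\F_{\us}$-measurable. The map $Y\mapsto Y^{[n]}$ is a contraction of $L^p(\PP\otimes ds)$. For $1\le p<\infty$ we have $Y^{[n]}\to Y$ in that space, as one sees by approximating the paths by continuous functions.

The vector in \eqref{eq:L1} equals
\[
\sqrt n\int_{\us}^s\bigl(w_n(r)A_r-A^{[n]}_r\bigr)\,dM_r+\bigl(A^{[n]}_s-A_s\bigr)N^n_s .
\]
By the It\^o isometry and the Cauchy--Schwarz inequality, its squared norm in $L^2(\PP\otimes ds)$ is at most
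\[
C\,\E\int_0^1|w_nA-A^{[n]}|^2ds+C\Bigl(\E\int_0^1|A^{[n]}-A|^4ds\Bigr)^{1/2}.
\]
Both terms tend to zero.

In \eqref{eq:L2} we may replace $B$ by $B^{[n]}$, at a cost that tends to zero in $L^1(\PP)$. The matrix $N^n_s(N^n_s)^*-n\int_{\us}^sc_r\,dr$ is centered given $\F_{\us}$ and bounded in $L^2(\PP)$. Its contributions to the integral over the successive observation intervals are thus martingale differences, each with $L^2$ norm $O(1/n)$. Their sum is $O(n^{-1/2})$ in $L^2(\PP)$. By Fubini's theorem the remaining term is
\[
2n\int_0^t\int_{\us}^s\tr(B^{[n]}_sc_r)\,dr\,ds
=\int_0^t2n(\os-s)\tr(B^{[n]}_sc_s)\,ds+O(1/n).
\]
It converges to $\int_0^t\tr(Bc)\,ds$, because $B^{[n]}\to B$ in $L^2(\PP\otimes ds)$ and $2n(\os-s)\to1$ weakly in $L^2[0,1]$.

In \eqref{eq:L3} we likewise replace $k$ by $k^{[n]}$. Since $\E[N^n_s\mid\F_{\us}]=0$ and $\E[|N^n_s|^2\mid\F_{\us}]\le C$, the resulting integral is a sum of martingale differences. Its variance is at most $Cn^{-1}\E\int_0^1|k^{[n]}|^2ds\le C/n$. \qed

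\subsection{Proof of Proposition \ref{pr:super}}\label{a:super}

We let the volatility of volatility record the past integrated variance. Put $s_j=1-2^{-j}$ and $\Theta_j=\int_0^{s_j}c_s\,ds$. For $j\ge1$, divide the interval from $s_j$ to $s_{j+1}$ into consecutive intervals $J_{j,k}$, $k\ge1$, open on the left and closed on the right, of lengths $2^{-j-1}/(k(k+1))$. On $J_{j,k}$ let $\nu$ equal $1$ plus the $k$th binary digit of the fractional part of $\Theta_j$. At all other times let $\nu=1$. This defines $\nu$ and $c$ recursively in $j$.

Since $\nu$ is bounded, $\sup_tc_t$ and $\sup_tc_t^{-1}$ have moments of all orders. Moreover $dc=c\nu\,dW'+\frac12c\nu^2\,dt$, so that $\|c_t-c_s\|_{L^4}\le C|t-s|^{1/2}$.

Fix $j$. Let $l=\lfloor n^{1/2}\rfloor/n$ and $\delta=\lfloor n^{3/4}\rfloor/n$. For multiples $t$ of $\delta$ with $t+l\le1$, put
\[
\widehat c_t=\frac1l\sum_{t<t_i\le t+l}(\Delta_iX)^2 .
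\]
Given $W'$, the increments of $X$ are independent centered Gaussian variables. Hence
\[
\|\widehat c_t-c_t\|_{L^4}\le C\bigl((nl)^{-1/2}+l^{1/2}\bigr)\le Cn^{-1/4}.
\]
Summing over the multiples $t$ of $\delta$ with $[t,t+\delta]\subset J_{j,k}$, define for large $n$
\[
S_k=\sum_t(\widehat c_{t+\delta}-\widehat c_t)^2,\qquad S_k'=\delta\sum_t\widehat c_t^{\,2}.
\]
With $c$ in place of $\widehat c$, these sums differ from $\int_{J_{j,k}}\nu^2c^2\,ds$ and $\int_{J_{j,k}}c^2\,ds$ by $O(\delta^{1/2})$ in $L^1(\PP)$. For the first sum this follows from It\^o's formula. Replacing $c$ by $\widehat c$ changes $S_k$ by $O(\delta^{-1/2}n^{-1/4}+\delta^{-1}n^{-1/2})$ and $S_k'$ by $O(n^{-1/4})$, again in $L^1(\PP)$. Uniformly in $k$, therefore,
\begin{equation}\label{eq:decode}
\E\Bigl|S_k-2S_k'-\int_{J_{j,k}}(\nu^2-2)c^2\,ds\Bigr|\le Cn^{-1/8}.
\end{equation}

Estimate the $k$th digit by $\mathbf 1_{\{S_k>2S_k'\}}$, for $k\le\lceil\log_2n\rceil$. The function $\nu^2-2$ equals $-1$ or $2$ on $J_{j,k}$. So a wrong digit forces the variable inside the expectation in \eqref{eq:decode} to be at least $|J_{j,k}|\inf_sc_s^2$. For these $k$, the lengths $|J_{j,k}|$ are bounded below by a constant multiple of $(\log n)^{-2}$. By Markov's inequality, all these digits are correct with probability tending to one.

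Let $\widehat\Theta_{n,j}$ be the number closest to the realized variance on $[0,s_j]$, among those whose fractional part consists of the estimated digits followed by zeros. Realized variance is consistent, so $\PP(|\widehat\Theta_{n,j}-\Theta_j|\le1/n)\to1$. Now put
\[
T_{n,j}=\widehat\Theta_{n,j}+\sum_{t_{i-1}\ge s_j}(\Delta_iX)^2 .
\]
Conditioning on $W'$ shows that the last sum differs from $\int_{s_j}^1c_s\,ds$ by at most $C(2^{-j/2}n^{-1/2}+n^{-1})$ in $L^2(\PP)$, with $C$ independent of $j$. Hence
\[
\limsup_{n\to\infty}\E\Bigl[1\wedge\sqrt n\,\Bigl|T_{n,j}-\int_0^1c_s\,ds\Bigr|\Bigr]\le C2^{-j/2}.
\]
It remains to take $T_n=T_{n,j_n}$, with $j_n\to\infty$ slowly enough. \qed

\end{document}
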